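\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bJ}{\mathbf J}
\newcommand{\rw}{\overrightarrow{\mathrm{wt}}}
\newcommand{\lw}{\overleftarrow{\mathrm{wt}}}
\newcommand{\rS}{\overrightarrow{S}}
\newcommand{\lS}{\overleftarrow{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\arm}{arm}

\title[Multiline queues and interpolation polynomials of type $BC$]{A multiline queue formula for interpolation Macdonald polynomials of type $BC$}
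\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali and Williams expressed the interpolation Macdonald polynomials of Knop and Sahi, and their ASEP variants, as sums over signed multiline queues. We extend their theorem to Okounkov's interpolation polynomials of type $BC$. The new queues have one more layer at each level, the mirror image of a signed layer, and this layer disappears in the type $A$ limit. We also prove a tableau formula for the nonsymmetric polynomials of types $A$ and $BC$, valid for every composition and every basement. With a boundary term whose size depends only on the number of variables, it covers all the nonsymmetric interpolation Laurent polynomials of Disveld, Koornwinder and Stokman.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Interpolation polynomials}
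The interpolation Macdonald polynomials $P^*_\lambda$ of Knop \cite{Kn} and Sahi \cite{Sa} are determined by their zeros, and their leading forms are the Macdonald polynomials $P_\lambda$. They are a limit of Okounkov's interpolation polynomials of type $BC$ \cite{OkBC}, which have one more parameter and enter his binomial formula for Koornwinder polynomials. Up to affine changes of variables and limits, the $BC$ family accounts for all symmetric interpolation polynomials with the extra vanishing property \cite{OkN}. Both families have nonsymmetric companions. These are the polynomials $E^*_\mu$ of \cite{Kn,Sa} and the Laurent polynomials of Disveld, Koornwinder and Stokman \cite{DKS}.

Ben Dali and Williams \cite[Theorem 1.15]{BDW} wrote $P^*_\lambda$ and the interpolation ASEP polynomials $f^*_\mu$ as sums over signed multiline queues. This gives $E^*_\mu$ when $\mu$ is a partition. We extend their result to type $BC$ (Theorem~\ref{thm:main}), then to all compositions and basements (Theorem~\ref{thm:tab}), and finally to all indices in $\ZZ^n$ (Theorem~\ref{thm:neg}).

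We work over $\QQ(q,t,a,b)$. For $\alpha\in\ZZ^n$ put $|\alpha|=\sum_i|\alpha_i|$, and let $\cP_d$ be the span of the monomials $x^\alpha$ with $|\alpha|\le d$. Fix $0<\varepsilon<1/(2n)$ and define the \emph{ranks} $\rho_i(\alpha)$ and the point $\bar\alpha$ by
\[
\rho_i(\alpha)=\#\{j:|\alpha_j+j\varepsilon|<|\alpha_i+i\varepsilon|\},\qquad
\bar\alpha_i=\begin{cases}a\,q^{\alpha_i}t^{\rho_i(\alpha)}&\text{if }\alpha_i\ge0,\\ b\,q^{\alpha_i+1}t^{-\rho_i(\alpha)}&\text{if }\alpha_i<0.\end{cases}
\]

\begin{thm}[{\cite{OkBC}, \cite[Theorem 1 and Section 3]{DKS}}]\label{thm:DKS}
\leavevmode
\begin{enumerate}
\item An element of $\cP_d$ that vanishes at $\bar\beta$ for all $|\beta|\le d$ is zero. For each $\alpha\in\ZZ^n$ there is a nonzero $G_\alpha\in\cP_{|\alpha|}$, unique up to a scalar, such that $G_\alpha(\bar\beta)=0$ whenever $|\beta|\le|\alpha|$ and $\beta\ne\alpha$.
\item For each partition $\lambda\in\NN^n$ there is a unique $R_\lambda\in\cP_{|\lambda|}$ with $[x^\lambda]R_\lambda=1$ that is symmetric, is invariant under $x_n\mapsto ab/x_n$, and vanishes at $\bar\kappa$ for all partitions $\kappa\ne\lambda$ with $|\kappa|\le|\lambda|$.
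\end{enumerate}
\end{thm}

To match the statements in \cite{DKS}, reverse the order of the variables and divide them by $\sqrt{qab}$ in (1), or by $\sqrt{ab}$ in (2). Thus $R_\lambda$ at $(a,b)=(s,s^{-1})$ is Okounkov's polynomial of type $BC$, in its monic and Weyl group invariant form.

For $\mu\in\NN^n$ we normalize $G_\mu$ by $[x^\mu]G_\mu=1$. Corollary~\ref{cor:Psi} shows that this is possible, and that $G_\mu$ becomes $E^*_\mu$ at $(a,b)=(t^{1-n},0)$. Let $T_\sigma$, for $\sigma\in S_n$, be the Hecke operators of Section~\ref{sec:back}, and let $S_n(\lambda)$ be the set of rearrangements of $\lambda$.

\begin{definition}
Let $\lambda$ be a partition and $\mu\in S_n(\lambda)$. The \emph{interpolation ASEP polynomial of type $BC$} is $g_\mu=T_{\sigma_\mu}G_\lambda$, where $\sigma_\mu$ is the shortest permutation that takes $\lambda$ to $\mu$.
\end{definition}

Putting $E^*_\lambda$ in place of $G_\lambda$ gives $f^*_\mu$. Putting the nonsymmetric Macdonald polynomial $E_\lambda$ there gives the ASEP polynomial $f_\mu$.

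\subsection{Two-way multiline queues}
A \emph{row} is a word $u\in\NN^n$. A letter $u_i>0$ is a ball with label $u_i$ in column $i$, and a zero is an empty site. We put $x^{[u]}=\prod_{u_i>0}x_i$. A \emph{layer} joins a lower row $u$ to an upper row $v$, and we use three kinds.

\begin{definition}\label{def:layer}
Let $v$ be a rearrangement of $u$. For $c\ge1$ put
\[A_c(i)=\#\{j<i:v_j=c\}-\#\{j<i:u_j=c\}.\]
We call $(u,v)$ a \emph{right layer} if all these numbers are nonnegative. Write $A_{>c}=\sum_{e>c}A_e$ and set $t^{A_0(i)}:=0$. The weight with parameter $z$ is
\begin{equation}\label{eq:right}
\rw_z(u,v)=\prod_{i=1}^n t^{A_{>u_i}(i)}\times
\begin{cases}
1-t^{A_{u_i}(i)}&\text{if }u_i>v_i,\\
1-(z/x_i)\,t^{A_{u_i}(i)}&\text{if }u_i=v_i,\\
(z/x_i)\bigl(1-t^{A_{u_i}(i)}\bigr)&\text{if }u_i<v_i.
\end{cases}
\end{equation}
We call $(u,v)$ a \emph{left layer} if the reversed words form a right layer. Its weight $\lw_z(u,v)$ is the weight of that right layer after the substitutions $x_i\mapsto x_{n+1-i}$ and $t\mapsto t^{-1}$.
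\end{definition}

In a right layer the upper balls travel down or to the right, without wrapping, to lower balls with the same label. The number $A_c(i)$ is the length of the queue of label $c$ arriving at column $i$. The third kind of layer is due to Martin \cite{Ma} and to Corteel, Mandelshtam and Williams \cite{CMW}.

\begin{definition}
Let $u$ have no labels below $r$, and let $v$ be a rearrangement of $u$ with the labels $r$ replaced by $0$. A \emph{classic layer of level $r$} matches the balls of $v$ to distinct balls of $u$ with the same labels. If $u_i$ and $v_i$ are both positive we require $u_i\ge v_i$, and if they are equal these two balls must be matched.

Order the nonvertical pairs by decreasing label, and within a label by the upper ball from right to left. Consider such a pair, of label $c$, drawn from the upper ball rightwards around a cylinder. A lower ball is \emph{free} if its label is less than $c$, or if it has label $c$ and belongs to this pair or a later one. The pair has weight
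\[\frac{(1-t)\,t^{\mathrm{skip}}\,q^{(c-r)\,\mathrm{wrap}}}{1-q^{c-r}t^{\mathrm{free}}}.\]
Here $\mathrm{free}$ counts the free balls, $\mathrm{skip}$ counts those passed over, and $\mathrm{wrap}$ is $1$ if the pair wraps around and $0$ otherwise. The weight of the layer is the product over its nonvertical pairs.
\end{definition}

\begin{definition}
Let $\mu\in\NN^n$ have largest part $L$. A \emph{two-way multiline queue of type $\mu$} has rows $w_1,w_1',w_1'',\dots,w_L,w_L',w_L''$ from bottom to top, with $w_1=\mu$. Each $(w_r,w_r')$ is a right layer and each $(w_r',w_r'')$ is a left layer. For $r<L$ the rows $w_r''$ and $w_{r+1}$ are joined by a classic layer $\mathcal C_r$ of level $r$.
\end{definition}

\subsection{Combinatorial formulas in type $BC$}
The weight of a two-way multiline queue $\mathcal Q$ is
\[
\wt(\mathcal Q)=\prod_{r=1}^{L}\rw_{aq^{r-1}}(w_r,w_r')\;\lw_{bq^{1-r}}(w_r',w_r'')\;x^{[w_r'']}\ \prod_{r=1}^{L-1}\wt(\mathcal C_r).
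\]

\begin{thm}[Main theorem]\label{thm:main}
For every composition $\mu\in\NN^n$ and every partition $\lambda\in\NN^n$,
\[
g_\mu=\sum_{\mathcal Q\text{ of type }\mu}\wt(\mathcal Q)\qquad\text{and}\qquad
R_\lambda=\sum_{\mu\in S_n(\lambda)}\ \sum_{\mathcal Q\text{ of type }\mu}\wt(\mathcal Q).
\]
\end{thm}

At $(a,b)=(t^{1-n},0)$ this is the main theorem of \cite{BDW}, with the sums over signs and over pairings in the signed layers carried out (Remark~\ref{rem:BDW}).

\begin{example}
There are five queues for $\lambda=(1,0)$:
\[
\begin{array}{c|l}
(w_1,w_1',w_1'')&\text{weight}\\ \hline
(10,10,10)&(1-a/x_1)(x_1-b)\\
(10,10,01)&(1-a/x_1)(1-t^{-1})\,b\\
(01,01,01)&(1-a/x_2)(x_2-b)\\
(01,10,10)&(a/x_1)(1-t)(x_1-b)\\
(01,10,01)&(a/x_1)(1-t)(1-t^{-1})\,b
\end{array}
\]
The first two add up to $g_{(1,0)}=(x_1-a)\bigl(1-b/(tx_1)\bigr)$. All five add up to
\[R_{(1,0)}=x_1+\frac{ab}{x_1}+x_2+\frac{ab}{x_2}-a(1+t)-b(1+t^{-1}),\]
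which vanishes at $\overline{(0,0)}=(a,at)$.
\end{example}

\subsection{Integrality and comparison with earlier formulas}
Okounkov gave tableau formulas for $P^*_\lambda$ and $R_\lambda$ \cite{OkA,OkBC}. Their coefficients are the branching coefficients of Macdonald polynomials, whose denominators cancel only after summation. In Theorems~\ref{thm:main} and~\ref{thm:tab}, a single hook product clears the denominator of every term (Corollary~\ref{cor:int}). For nonsymmetric interpolation polynomials, Naqvi, Sahi and Sergel \cite{NSS} found a formula in the Jack limit of type $A$ and raised the question of an extension to general $q,t$. We know of no published combinatorial formula for the $G_\alpha$.

From \cite{BDW} we take the signed layers, and the plan of treating packed compositions first and then applying Hecke operators. For distinct labels, an unsigned form of these layers appears in \cite{BDW2}. The factors in \eqref{eq:right} are degenerate colored stochastic vertex weights \cite{KMMO,BW}, and Lemma~\ref{lem:YB} is a form of their Yang--Baxter equation, for which we give a short direct proof. The main new ingredient is the type $BC$ recursion of Theorem~\ref{thm:row}.

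When $\alpha$ has negative entries, our formula gives $G_\alpha$ up to its normalization, and it is less compact than the others. We do not treat the elliptic interpolation functions of \cite{Ra}.

\medskip
Section~\ref{sec:back} collects the background. Section~\ref{sec:packed} proves the recursion for packed compositions, and Section~\ref{sec:layers} extends it by means of layers. The main theorem follows in Section~\ref{sec:proof}. Section~\ref{sec:tab} contains the tableau formula, and Section~\ref{sec:neg} treats negative entries.

\section{Background on interpolation polynomials}\label{sec:back}

We write $f\propto g$ if $f$ is a nonzero scalar multiple of $g$. In exponents and weights, $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{Hecke operators}
For $1\le i<n$, let $s_i$ exchange the $i$th and $(i+1)$st coordinates, and put
\begin{equation}\label{eq:T}
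T_i=\frac{(1-t)x_{i+1}}{x_i-x_{i+1}}+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}\,s_i .
\end{equation}
These operators satisfy the braid relations, so $T_\sigma$ can be defined by any reduced word for $\sigma$. They also satisfy
\begin{equation}\label{eq:rel}
(T_i-t)(T_i+1)=0,\qquad T_ix_iT_i=t\,x_{i+1},\qquad T_ix_{i+1}^{-1}T_i=t\,x_i^{-1}.
\end{equation}
We have $T_if=tf$ if and only if $s_if=f$, and $T_i$ commutes with multiplication by any such $f$. The monomials in $T_i(x^\beta)$ have their exponents on the segment from $\beta$ to $s_i\beta$. So $T_i$ preserves both $\cP_d$ and the usual grading. Put
\[
\tau_i(z)=T_i+\frac{1-t}{1-z},\qquad B_{i,j}=T_i^{-1}\cdots T_{j-1}^{-1},\qquad
\pi=x_1T_1\cdots T_{n-1}=t^{n-1}B_{1,n}\,x_n ,
\]
with $B_{i,i}=1$, and let $\zeta=s_1\cdots s_{n-1}$. Then
\begin{equation}\label{eq:pi}
T_\sigma\pi=t^{\sigma(1)-1}x_{\sigma(1)}T_{\sigma\zeta}.
\end{equation}
Indeed, write $T_\sigma=T_{j-1}\cdots T_1T_{\sigma'}$ with $j=\sigma(1)$ and $\sigma'(1)=1$. Then use $T_i\pi=\pi T_{i-1}$ for $i\ge2$, and $T_{j-1}\cdots T_1\pi=t^{j-1}x_jT_j\cdots T_{n-1}$.

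\subsection{Nonsymmetric Macdonald polynomials}
The polynomials $E_\nu$, $\nu\in\NN^n$, form a basis of the polynomial ring, and $[x^\nu]E_\nu=1$. Put $\Phi\nu=(\nu_n+1,\nu_1,\dots,\nu_{n-1})$. We use the standard relations
\begin{gather}
\tau_i(\bar\nu_i/\bar\nu_{i+1})E_\nu=E_{s_i\nu}\ \text{ if }\nu_i>\nu_{i+1},\qquad T_iE_\nu=tE_\nu\ \text{ if }\nu_i=\nu_{i+1},\label{eq:E1}\\
\pi E_\nu=t^{\rho_n(\nu)}E_{\Phi\nu};\label{eq:E2}
\end{gather}
see \cite{Ch,HHL}. The second line combines the Knop--Sahi recurrence $E_{\Phi\nu}=q^{\nu_n}x_1\tilde E_\nu$ with Cherednik's eigenvalue equation $T_1\cdots T_{n-1}E_\nu=q^{\nu_n}t^{\rho_n(\nu)}\tilde E_\nu$, where $\tilde E_\nu=E_\nu(x_2,\dots,x_n,x_1/q)$.

Whenever $n=k+m$ is fixed, we write
\[\Theta=T_{\zeta^k}=(T_k\cdots T_1)(T_{k+1}\cdots T_2)\cdots(T_{n-1}\cdots T_m).\]
By \eqref{eq:pi}, $\pi^k=t^{\binom k2}x_1\cdots x_k\Theta$. For $\nu\in\NN^k$, the last $k$ entries of $(0^m,\nu)$ have ranks $m,\dots,n-1$ in some order, and $\Phi$ carries ranks along with entries. So \eqref{eq:E2} gives
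\begin{equation}\label{eq:Erow}
x_1\cdots x_k\,\Theta\,E_{(0^m,\nu)}=t^{km}E_{(\nu+1^k,0^m)}.
\end{equation}

\subsection{Symmetries of the polynomials $G_\alpha$}
Put $z^*=qab/z$. Let $s_0$ and $s_n$ act by $x_1\mapsto x_1^*$ and $x_n\mapsto ab/x_n$ on points and functions, and by $\beta_1\mapsto-\beta_1$ and $\beta_n\mapsto-1-\beta_n$ on $\ZZ^n$. If $0\le i\le n$ and $s_i\beta\ne\beta$, then every entry keeps its rank under $s_i$, and so $\overline{s_i\beta}=s_i\bar\beta$. If $s_i\beta=\beta$, then either $i=0$ and $\bar\beta_1=a$, or $0<i<n$ and $\bar\beta_{i+1}=t\bar\beta_i$. Since $\Phi=s_0s_1\cdots s_n$ on $\NN^n$, we get $\overline{\Phi\nu}=(q\bar\nu_n,\bar\nu_1,\dots,\bar\nu_{n-1})$.

The operators
\[\partial_0=\frac{1}{x_1-x_1^*}(1-s_0),\qquad\partial_n=\frac{1}{x_n-ab/x_n}(1-s_n)\]
map $\cP_d$ into $\cP_{d-1}$, and their denominators vanish at no point $\bar\beta$. We also set
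\[K(z)=1-z^*/x_1.\]

\begin{lem}\label{lem:sym}
Let $\alpha\in\ZZ^n$, $d=|\alpha|$ and $0<i<n$.
\begin{enumerate}
\item If $\alpha_i\ne\alpha_{i+1}$, then $G_{s_i\alpha}\propto\tau_i(\bar\alpha_i/\bar\alpha_{i+1})G_\alpha$. Otherwise $T_iG_\alpha=tG_\alpha$.
\item Let $\alpha_1>0$ and $H_\alpha=(x_1-a)\partial_0G_\alpha$. For $|\beta|\le d$, we have $H_\alpha(\bar\beta)\neq0$ exactly when $\beta\in\{\alpha,s_0\alpha\}$. Moreover $G_\alpha\propto K(\bar\alpha_1)H_\alpha$ and $G_{s_0\alpha}\propto K(\bar\alpha_1^*)H_\alpha$.
\item If $\alpha_n\ge0$, then $s_nG_\alpha=G_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is Knop's argument; compare \cite[Section 5]{DKS}. If $\beta_i=\beta_{i+1}$, then \eqref{eq:T} gives $(T_if)(\bar\beta)=tf(\bar\beta)$. Otherwise
\[(T_if)(\bar\beta)=-\frac{1-t}{1-\bar\beta_i/\bar\beta_{i+1}}f(\bar\beta)+c\,f(\overline{s_i\beta})\quad\text{with }c\ne0.\]
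Take $f=G_\alpha$ and apply Theorem~\ref{thm:DKS}.

(2) If $\beta_1=0$, the factor $x_1-a$ vanishes at $\bar\beta$. Otherwise $H_\alpha(\bar\beta)$ is a nonzero multiple of $G_\alpha(\bar\beta)-G_\alpha(\overline{s_0\beta})$. This proves the first claim. For any $z$, the product $K(z)(x_1-a)$ lies in $\cP_1$, so $K(z)H_\alpha\in\cP_d$. Of the two points $\bar\alpha$ and $\overline{s_0\alpha}$, the factor $K(\bar\alpha_1)$ vanishes only at the second, and $K(\bar\alpha_1^*)$ only at the first.

(3) Let $|\beta|\le d-1$. Both $\beta$ and $s_n\beta$ have size at most $d$, and neither is $\alpha$, because $|s_n\alpha|=d+1$. Hence $\partial_nG_\alpha\in\cP_{d-1}$ vanishes at all these points $\bar\beta$, and so it is zero.
\end{proof}

\section{An algebraic recursion for packed compositions}\label{sec:packed}

\subsection{Adding one box}
The Knop--Sahi recursion for $E^*_\mu$ divides one variable by $q$, which does not respect the $BC$ grid. The following substitute uses only Hecke operators and multiplications.

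\begin{prop}\label{prop:box}
Let $\mu\in\NN^n$ and $z=\bar\mu_n$. Then $G_{\Phi\mu}\propto K(qz)\,B_{1,n}\,(x_n-z)\,G_\mu$.
\end{prop}

\begin{proof}
Let $d=|\mu|$ and $h=T_{n-1}\cdots T_1H_{\Phi\mu}$. By Lemma~\ref{lem:sym}(2), it suffices to show that $h\propto(x_n-z)G_\mu$.

The value $h(\bar\beta)$ is a linear combination of the values $H_{\Phi\mu}(\overline{w\beta})$, where $w$ runs over the subwords of $s_1\cdots s_{n-1}$. So $h(\bar\beta)=0$ for $|\beta|\le d$. Suppose that $|\beta|=d+1$, $\beta_n<0$ and $h(\bar\beta)\ne0$. Then $w\beta=s_0\Phi\mu$ for some subword $w$. The only negative entry of $s_0\Phi\mu$ is the first one, so $w$ is the whole word and $\beta=s_n\mu$.

It follows that $\partial_nh\in\cP_d$ vanishes at $\bar\beta$ for all $\beta\neq\mu$ with $|\beta|\le d$. Thus $\partial_nh=cG_\mu$ for some scalar $c$. Put $h'=h-c(x_n-z)G_\mu$. By Lemma~\ref{lem:sym}(3) we have $\partial_nh'=0$, so $h'$ is $s_n$-invariant. It also vanishes at $\bar\beta$ for all $|\beta|\le d$.

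Now $H_{\Phi\mu}\in\cP_d+x_1\cP_d$, and $T_ix_i=tx_{i+1}T_i^{-1}$. Hence $h$ and $h'$ lie in $\cP_d+x_n\cP_d$. In particular, every monomial $x^\beta$ of $h'$ with $|\beta|=d+1$ has $\beta_n>0$. By $s_n$-invariance there is no such monomial. So $h'\in\cP_d$, and Theorem~\ref{thm:DKS} gives $h'=0$. Finally $c\ne0$, because $h\neq0$.
\end{proof}

The \emph{leading form} of $f\in\cP_d$ is its homogeneous component of degree $d$ in the usual grading.

\begin{cor}\label{cor:Psi}
For $\mu\in\NN^n$, we can normalize $G_\mu$ to have leading form $E_\mu$. Then $G_\mu$ is a polynomial in $a$ and $b$, and it equals $E^*_\mu$ at $(a,b)=(t^{1-n},0)$. The linear map $\Psi:E_\mu\mapsto G_\mu$ commutes with every $T_i$.
\end{cor}

\begin{proof}
Every composition is reached from $0^n$ by applying $\Phi$, and $s_i$ at descents. On leading forms, the operators of Lemma~\ref{lem:sym}(1) and Proposition~\ref{prop:box} act as $\tau_i$ and $t^{1-n}\pi$. So the first claim follows from \eqref{eq:E1} and \eqref{eq:E2}, and the normalizing constants are powers of $t$.

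These operators are polynomial in $a$ and $b$, and at $b=0$ they preserve polynomials in $x$. Hence at $(t^{1-n},0)$ we obtain a polynomial of degree $|\mu|$, with $[x^\mu]=1$, that vanishes at $\bar\nu$ for all $\nu\in\NN^n$ with $|\nu|\le|\mu|$ and $\nu\ne\mu$. These conditions define $E^*_\mu$.

Finally, \eqref{eq:E1} holds with $G$ in place of $E$. Together with the quadratic relation, it determines the action of $T_i$ on either family.
\end{proof}

\subsection{Adding one row}
Define, with the factor $j=1$ on the left,
\[
\bK(z_1,\dots,z_p)=\prod_{j=1}^pK(z_j)B_{1,p-j+1},\qquad
\bJ(z_1,\dots,z_p)=\prod_{j=1}^pB_{p-j+1,n}\,(x_n-z_j/q).
\]
Let $\mu\in\NN^n$ have $\mu_1,\dots,\mu_p>0$, and put $z_j=\bar\mu_j$. Then
\begin{equation}\label{eq:iter}
G_\mu\propto\bK(z_1,\dots,z_p)\,\bJ(z_1,\dots,z_p)\,G_{(\mu_{p+1},\dots,\mu_n,\mu_1-1,\dots,\mu_p-1)}.
\end{equation}
To see this, apply Proposition~\ref{prop:box} $p$ times, and write $B_{1,n}=B_{1,p-j+1}B_{p-j+1,n}$ at step $j$. The $j$th factor of $\bJ$ commutes with the later factors of $\bK$, since they involve disjoint sets of variables.

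A hat will denote the substitution $(a,b)\mapsto(qa,b/q)$.

\begin{thm}\label{thm:row}
Let $n=k+m$ and $\nu\in\NN^k$. Then
\begin{equation}\label{eq:row}
G_{(\nu+1^k,0^m)}=t^{-km}\prod_{i\le k}(x_i-a)\ \Theta\ \prod_{i>m}\Bigl(1-\frac b{x_i}\Bigr)\,\widehat G_{(0^m,\nu)}.
\end{equation}
\end{thm}

\begin{proof}
We compute $G_\mu$ in two ways for $\mu=(1^m,\nu+1^k)$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:full}
G_\mu\propto\prod_{i=1}^n(x_i-a)(1-b/x_i)\ \widehat G_{(0^m,\nu)}.
\end{equation}
The right side is a nonzero element of $\cP_{|\mu|}$. If $\beta$ has an entry $0$ or $-1$, then the coordinate of $\bar\beta$ of rank $0$ is $a$ or $b$, and the product vanishes. Otherwise, moving each entry of $\beta$ one unit towards $0$ gives a vector of size $|\beta|-n$, whose point for the parameters $(qa,b/q)$ is $\bar\beta$. So the right side has the zeros required of $G_\mu$.

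\emph{Step 2.} Apply \eqref{eq:iter} with $p=m$. Here $z_j=aqt^{j-1}$, and the operators act on $F=G_{(\nu+1^k,0^m)}$, which is symmetric in $x_{k+1},\dots,x_n$. Put
\[F_l=B_{l,k+l}\cdots B_{1,k+1}\prod_{i=k+1}^{k+l}(x_i-a)\,F\qquad(0\le l\le m).\]
This function is symmetric in $x_{k+l+1},\dots,x_n$. Since $T_i^{-1}(x_{i+1}-tc)=x_i-c$ for any constant $c$, we get
\[B_{l+1,n}(x_n-at^{m-l-1})F_l=B_{l+1,k+l+1}(x_{k+l+1}-a)F_l=F_{l+1}.\]
Hence $\bJ F=F_m=\Theta^{-1}\prod_{i>k}(x_i-a)F$. It is symmetric in $x_1,\dots,x_m$, because $T_i\Theta^{-1}=\Theta^{-1}T_{k+i}$ for $i<m$.

\emph{Step 3.} If $F'$ is symmetric in $x_1,\dots,x_m$, then
\[\bK(z,zt,\dots,zt^{m-1})F'\propto\prod_{i\le m}(1-z^*/x_i)\,F'.\]
Indeed, by induction the last $m-1$ factors of $\bK$ give a multiple of $\prod_{i<m}(1-z^*/(tx_i))F'$. Since $T_i^{-1}\bigl(1-z^*/(tx_i)\bigr)=t^{-1}(1-z^*/x_{i+1})$, the operator $B_{1,m}$ turns this into a multiple of $\prod_{i=2}^m(1-z^*/x_i)F'$. The factor $K(z)$ supplies the rest. In our case $z=aq$ and $z^*=b$, so
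\[G_\mu\propto\prod_{i\le m}(1-b/x_i)\ \Theta^{-1}\prod_{i>k}(x_i-a)\,F.\]

Compare this with \eqref{eq:full} and cancel $\prod_{i\le m}(1-b/x_i)$. Then apply $\Theta$, which commutes with $\prod_{i=1}^n(x_i-a)$, and cancel $\prod_{i>k}(x_i-a)$. This proves \eqref{eq:row} up to a scalar. By \eqref{eq:Erow} the two sides have the same leading form.
\end{proof}

\section{Layers and the recursion for arbitrary compositions}\label{sec:layers}

\subsection{Hecke families}
A \emph{Hecke family} is a collection $F=(F_w)$ of Laurent polynomials, indexed by the rearrangements of a word in $\NN^n$, such that
\[T_iF_w=F_{s_iw}\ \text{ if }w_i>w_{i+1},\qquad T_iF_w=tF_w\ \text{ if }w_i=w_{i+1}.\]
Any one member determines the whole family. Define
\[(\rS_zF)_u=\sum_v\rw_z(u,v)F_v,\qquad(\lS_zF)_u=\sum_v\lw_z(u,v)F_v,\]
where the sums run over right layers and left layers respectively.

\begin{lem}\label{lem:YB}
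Let $F$ be a Hecke family whose words have $k$ balls and $m$ empty sites. Then $\rS_zF$ and $\lS_zF$ are Hecke families. Moreover,
\begin{align*}
(\rS_zF)_u&=\prod_{i\le k}(1-z/x_i)\,F_u&&\text{if the balls of $u$ fill the first $k$ columns,}\\
(\lS_zF)_u&=\prod_{i>m}(1-z/x_i)\,F_u&&\text{if the balls of $u$ fill the last $k$ columns.}
\end{align*}
\end{lem}

\begin{proof}
Let $\iota$ be the substitution $x_i\mapsto x_{n+1-i}$, $t\mapsto t^{-1}$. From \eqref{eq:T} one gets $\iota T_i\iota=T_{n-i}^{-1}$. So applying $\iota$ and reversing all words takes Hecke families to Hecke families, and it exchanges $\rS_z$ and $\lS_z$. It therefore suffices to treat $\rS_z$. If the balls of $u$ fill the first $k$ columns, then the conditions $A_c(i)\ge0$ force $v=u$. This gives the displayed formula.

\emph{Reduction to two columns.} The product \eqref{eq:right} vanishes when $(u,v)$ is not a right layer, because a queue that is about to become negative contributes $1-t^0$. So we may sum over all $v$. To check the relations for $T=T_i$, fix the letters of $u$ and $v$ outside columns $i$ and $i+1$. The factors from the other columns are then fixed, and they commute with $T$.

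Renumber the two columns as $1,2$, put $\gamma_j=z/x_j$, and let $A$ be the vector of queue lengths arriving at column $1$. We may let $(F_{v_1v_2})$ be indexed by all pairs of letters, extending it by zero. Let $F'_{u_1u_2}$ be the sum over $v_1,v_2$ of $F_{v_1v_2}$ times the two factors of \eqref{eq:right}. We must show that $F'$ satisfies the relations of a Hecke family.

\emph{Partial sums.} Put
\[\Sigma_{c,d}=\sum_{u_1\le c,\ u_2\le d}t^{[u_1>d]}F'_{u_1u_2}.\]
It is enough to prove that
\begin{equation}\label{eq:crit}
T\,\Sigma_{d,c}=t\,\Sigma_{c,d}\qquad\text{for all }d\ge c\ge0.
\end{equation}
Indeed, subtracting the case $d=c$ from the case $d>c$ gives $\sum_{f\le c<e\le d}(TF'_{ef}-F'_{fe})=0$. Taking differences in $d$ and $c$ gives $TF'_{ef}=F'_{fe}$ for all $e>f$. Then $F'_{ef}+F'_{fe}$ is symmetric in $x_1,x_2$. So is each $\Sigma_{c,c}$, and hence so is each $F'_{ee}$.

The factor of \eqref{eq:right} for column $1$ equals
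\[\gamma_1^{[v_1>u_1]}t^{A_{>u_1}}-\gamma_1^{[v_1>u_1-1]}t^{A_{>u_1-1}},\]
with the second term omitted when $u_1=0$. Its sum over $u_1\le c$ telescopes to $\gamma_1^{[v_1>c]}t^{A_{>c}}$. The same holds in column $2$, where $A_{>d}$ has increased by $[v_1>d]-[u_1>d]$. Therefore
\[\Sigma_{c,d}=t^{A_{>c}+A_{>d}}\sum_{v_1,v_2}\gamma_1^{[v_1>c]}\gamma_2^{[v_2>d]}\,t^{[v_1>d]}F_{v_1v_2}.\]

\emph{Three letters.} Let $d\ge c$. Merge the letters $\le c$, those in $(c,d]$, and those $>d$ into three letters $0,1,2$, adding up the corresponding members of $F$. The sums still satisfy the relations of a Hecke family. Sorting the terms of \eqref{eq:crit} by the multiset $\{v_1,v_2\}$, we see that it follows from the six identities
\begin{align*}
TF_{00}&=tF_{00},& T(tF_{10}+\gamma_2F_{01})&=t\gamma_1F_{10}+tF_{01},\\
T(t\gamma_2F_{11})&=t\gamma_1F_{11},& T(t\gamma_1F_{20}+\gamma_2F_{02})&=t^2\gamma_1F_{20}+t\gamma_2F_{02},\\
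T(t\gamma_1\gamma_2F_{22})&=t^2\gamma_1\gamma_2F_{22},& T(t\gamma_1\gamma_2F_{21}+t\gamma_2F_{12})&=t^2\gamma_1F_{21}+t\gamma_1\gamma_2F_{12}.
\end{align*}
They hold because $T\gamma_2T=t\gamma_1$ and $T$ commutes with $\gamma_1\gamma_2$. For the middle one on the right, note that $t\gamma_1F_{20}+\gamma_2F_{02}=(T+1)\gamma_2F_{02}$.
\end{proof}

\subsection{The recursion for a Hecke family}
Write $F_w=x^{[w]}Q_w$. By \eqref{eq:rel}, $F$ is a Hecke family if and only if
\begin{equation}\label{eq:Q}
T_iQ_w=\begin{cases}Q_{s_iw}&\text{if }w_i>w_{i+1}>0,\\ tQ_w&\text{if }w_i=w_{i+1},\\ tQ_{s_iw}&\text{if }w_i=0<w_{i+1}.\end{cases}
\end{equation}
Let $w^\circ$ be the weakly decreasing word of the family, and obtain $w^\bullet$ from it by moving the $m$ zeros to the front. Applying the last case of \eqref{eq:Q} $km$ times gives
\begin{equation}\label{eq:move}
\Theta\,Q_{w^\bullet}=t^{km}Q_{w^\circ}.
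\end{equation}

\begin{prop}\label{prop:transfer}
Let $F$ be a Hecke family with $k$ balls, such that $F_{w^\circ}=E_{(\nu+1^k,0^m)}$ for some $\nu\in\NN^k$. Then the $Q_w$ are polynomials, $Q_{w^\bullet}=E_{(0^m,\nu)}$, and
\[\Psi F_u=\sum_{u',u''}\rw_a(u,u')\,\lw_b(u',u'')\,x^{[u'']}\ \widehat\Psi Q_{u''}.\]
\end{prop}

\begin{proof}
Equations \eqref{eq:Erow} and \eqref{eq:move} give $Q_{w^\bullet}=E_{(0^m,\nu)}$. By \eqref{eq:Q}, all the $Q_w$ are then polynomials. The map $\widehat\Psi$ commutes with the $T_i$, so it preserves \eqref{eq:Q}. Hence $F^{(1)}=(x^{[w]}\widehat\Psi Q_w)$ is a Hecke family. By Lemma~\ref{lem:YB}, so are $F^{(2)}=\lS_bF^{(1)}$ and $F^{(3)}=\rS_aF^{(2)}$, and
\[F^{(2)}_{w^\bullet}=x^{[w^\bullet]}\prod_{i>m}(1-b/x_i)\,\widehat G_{(0^m,\nu)}.\]
Apply \eqref{eq:move} to the family $F^{(2)}$ to find $F^{(2)}_{w^\circ}$, and multiply by $\prod_{i\le k}(1-a/x_i)$. This shows that $F^{(3)}_{w^\circ}$ is the right side of \eqref{eq:row}, which equals $\Psi F_{w^\circ}$. The Hecke families $F^{(3)}$ and $\Psi F$ agree at one word, so they are equal.
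\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Let $\cl(\mu,\nu)$ be the total weight of the classic layers of level $1$ with lower row $\mu$ and upper row $\nu$. Let $\nu^-$ be obtained from $\nu$ by lowering each label by $1$. We need the following facts about the homogeneous polynomials.

\begin{thm}[{\cite[Section 1 and Lemma 3.2]{CMW}}]\label{thm:CMW}
The $f_\mu$ with $\mu\in S_n(\lambda)$ form a Hecke family, with $f_\lambda=E_\lambda$ and $\sum_\mu f_\mu=P_\lambda$. They satisfy $f_\mu=x^{[\mu]}\sum_\nu\cl(\mu,\nu)f_{\nu^-}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:Psi} gives $g_\mu=\Psi f_\mu$. Applying Proposition~\ref{prop:transfer} to the family $(f_\mu)$, we obtain
\[g_\mu=\sum_{\mu',\mu'',\nu}\rw_a(\mu,\mu')\,\lw_b(\mu',\mu'')\,x^{[\mu'']}\cl(\mu'',\nu)\ \widehat g_{\nu^-}.\]
The sum over queues obeys the same recursion. Indeed, remove the three bottom rows of a queue and lower the remaining labels by $1$. This gives a queue of type $\nu^-$ with parameters $(qa,b/q)$. Right and left layers see only the relative order of the labels, and classic layers see only this order and the differences $c-r$. Both sides equal $1$ for $\mu=0^n$, so the first formula follows by induction on $L$.

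The sum $\sum_\mu g_\mu=\Psi P_\lambda$ is symmetric, because $\Psi$ commutes with the $T_i$, and its leading form is $P_\lambda$. By Lemma~\ref{lem:sym}(1), it lies in the span of the $G_\mu$ with $\mu\in S_n(\lambda)$. So it vanishes at $\bar\kappa$ for the partitions $\kappa\neq\lambda$ with $|\kappa|\le|\lambda|$. It is $s_n$-invariant by Lemma~\ref{lem:sym}(3). Hence it equals $R_\lambda$.
\end{proof}

\begin{remark}\label{rem:BDW}
At $b=0$ a left layer has nonzero weight only if its two rows agree, and then its weight is $1$. For $z=q^{r-1}t^{1-n}$, the product $\rw_z(u,v)x^{[v]}$ is the total weight of the signed layers of \cite{BDW} with lower row $u$ and with upper row $v$ up to signs.

To check this, scan such a layer from left to right and write $A=A_{u_i}(i)$. The strands with label greater than $u_i$ that pass column $i$ contribute $t^{A_{>u_i}(i)}$. If there is a lower ball and it is paired nontrivially, it takes one of the $A$ waiting strands of its label and is skipped by those that started later. These choices contribute $(1-t)(1+t+\dots+t^{A-1})=1-t^A$. An upper ball must be positive if $v_i<u_i$, and it contributes $x_i$. It must be negative if $v_i>u_i$, and it contributes $z$, including the sign of its pairing. If $v_i=u_i>0$, the two trivial options and the nontrivial one give $(x_i-z)+z(1-t^A)=x_i-zt^A$. So Theorem~\ref{thm:main} specializes to \cite[Theorem 1.15]{BDW}.
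\end{remark}

\section{A tableau formula for every composition}\label{sec:tab}

\subsection{The formula}
Fix $\mu\in\NN^n$ with largest part $L$. Put $C_r=\{j:\mu_j\ge r\}$, the set of columns of the diagram of $\mu$ that reach height $r$. In particular $C_0=\{1,\dots,n\}$.

\begin{definition}
A \emph{two-way tableau} of shape $\mu$ and basement $\sigma\in S_n$ consists of injective maps $p_r,p_r',p_r'':C_r\to\{1,\dots,n\}$ for $1\le r\le L$. With $p_0''=\sigma$, we require that
\begin{enumerate}
\item $p_r'(j)\le p_r(j)$ and $p_r'(j)\le p_r''(j)$ for all $j\in C_r$;
\item $p_r(j)\ne p''_{r-1}(j')$ whenever $j\in C_r$, $j'\in C_{r-1}$ and $j<j'$.
\end{enumerate}
\end{definition}

We identify an injective map $p$ with the row that has a ball labeled $n+1-j$ in position $p(j)$, for each $j$ in its domain. Condition (1) then says that $(p_r,p_r')$ is a right layer and $(p_r',p_r'')$ is a left layer. For $r\ge1$ and $j\in C_r$, put
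\begin{gather*}
\arm(j,r)=\#\{j'<j:r\le\mu_{j'}\le\mu_j\}+\#\{j'>j:r-1\le\mu_{j'}<\mu_j\},\\
Z_{j,r}=q^{\mu_j-r+1}t^{\arm(j,r)+1}.
\end{gather*}
For injective maps $p$ on $C_{r-1}$ and $y$ on $C_r$, put
\begin{gather*}
D(p,y)=\#\{j<j':p(j)>p(j')\}-\#\{j<j':y(j)>p(j')\},\\
\cl_r(p,y)=t^{D(p,y)}\prod_{j\in C_r:\ y(j)\ne p(j)}\frac{(1-t)\,(Z_{j,r}/t)^{[y(j)>p(j)]}}{1-Z_{j,r}}.
\end{gather*}
The pairs $(j,j')$ range over the indices where the maps are defined. Taking $p_{L+1}$ to be the empty map, we give a tableau $\phi$ the weight
\[\wt(\phi)=\prod_{r=1}^{L+1}\cl_r(p''_{r-1},p_r)\ \prod_{r=1}^L\rw_{aq^{r-1}}(p_r,p_r')\,\lw_{bq^{1-r}}(p_r',p_r'')\,x^{[p_r'']}.\]

\begin{thm}\label{thm:tab}
For all $\mu\in\NN^n$ and $\sigma\in S_n$, we have $T_\sigma G_\mu=\sum_\phi\wt(\phi)$, where $\phi$ runs over the two-way tableaux of shape $\mu$ and basement $\sigma$. In particular, $T_\sigma E^*_\mu$ is the same sum at $(a,b)=(t^{1-n},0)$, where only tableaux with $p_r''=p_r'$ for all $r$ contribute.
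\end{thm}

At $a=b=0$ the three maps at each height coincide. The sum then runs over nonattacking fillings, as in the Haglund--Haiman--Loehr formula \cite{HHL} and its permuted basement version \cite{Fe,Al}.

For the proof, let $p$ be an injective map on $C_r$, and put $k=|C_r|$, $m=n-k$ and $\nu=(\mu_j-r)_{j\in C_r}$. Let $(p,\cdot)$ be the permutation whose one-line notation lists the values $p(j)$ in order of $j$, followed by the unused values in increasing order. Let $(\cdot,p)$ list the unused values first. Let $e(p)$ count the pairs formed by a used value and a larger unused value. Define
\[F^{r}_p=T_{(p,\cdot)}E_{(\nu+1^k,0^m)},\qquad Q^{r}_p=t^{-e(p)}T_{(\cdot,p)}E_{(0^m,\nu)}.\]
We have $T_iT_w=T_{s_iw}$ when $i$ precedes $i+1$ in $w$, and each of the two polynomials $E$ is symmetric in the variables of its block $0^m$. It follows that $F^r$ is a Hecke family and that $Q^r$ satisfies \eqref{eq:Q}. Comparing at $w^\bullet$ by Proposition~\ref{prop:transfer}, we get
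\begin{equation}\label{eq:FQ}
F^r_p=x^{[p]}Q^r_p.
\end{equation}

The next lemma is the familiar compression of intertwiners across a block of zeros; compare \cite{KS,HHL,GR}.

\begin{lem}\label{lem:classic}
For $r\ge1$ we have $Q^{r-1}_p=\sum_y\cl_r(p,y)F^r_y$. The sum runs over the injective maps $y$ on $C_r$ such that $y(j)\ne p(j')$ whenever $j<j'$.
\end{lem}

\begin{proof}
We expand $T_{(\cdot,p)}E_{(0^m,\nu)}$ by treating the columns $j\in C_{r-1}$ in increasing order. Just before column $j$ is treated, each term is a multiple of some $T_wE_\kappa$, where $\kappa$ and $w$ consist of three blocks:
\begin{itemize}
\item the heights $\mu_{j'}-r+1$ and the values $y(j')$, for $j'<j$ in $C_r$;
\item $h$ zeros, and the $h$ values not used in the other blocks, in increasing order;
\item the heights $\mu_{j'}-r+1$ and the values $p(j')$, for $j'\ge j$ in $C_{r-1}$.
\end{itemize}
Let $o$ be the length of the first block, and write $T_i'=T_{o+i}$. Let $v_0<\dots<v_h$ be the values of the middle block together with $p(j)=v_l$. Then $T_w=T_{w'}T'_{l+1}\cdots T'_h$, where $w'$ is $w$ with these $h+1$ values sorted.

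If $j\notin C_r$, then $T'_{l+1}\cdots T_h'E_\kappa=t^{h-l}E_\kappa$, and column $j$ joins the block of zeros.

Now let $j\in C_r$, and put $Z=Z_{j,r}$. Let $\kappa'$ be obtained from $\kappa$ by moving the height of column $j$ to the left of the $h$ zeros. This entry has rank $h+\arm(j,r)$, and the zeros have ranks $0,\dots,h-1$. So \eqref{eq:E1} gives
\[E_\kappa=(T_h'+c_h)\cdots(T_1'+c_1)E_{\kappa'},\qquad c_i=\frac{1-t}{1-Zt^{h-i}}.\]
Put $e_i=T_i'\cdots T_1'E_{\kappa'}$ and $c=(1-t)/(1-Z)$. We have $T'_{i'}e_i=te_i$ for $1\le i'\le h$ with $i'\ne i,i+1$, and $c_i(t+c_{i+1})=c_{i+1}$. By induction these give $E_\kappa=X_h$, where
\[X_l=e_l+c\sum_{i<l}e_i+\frac{cZ}t\sum_{i>l}e_i.\]
Since $T_l'(e_l+ce_{l-1})=te_{l-1}+cZe_l$, we also have $T_l'X_l=tX_{l-1}$. Hence $T_wE_\kappa=t^{h-l}T_{w'}X_l$. Moreover, $T_{w'}e_i$ is the term of the next stage with $y(j)=v_i$. Thus the possible values of $y(j)$ and their coefficients are those in the statement, apart from the factor $t^{h-l}$.

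In both cases
\[h-l=n-p(j)-\#\{j'>j:p(j')>p(j)\}-\#\{j'<j:y(j')>p(j)\}.\]
Summing over $j$ and subtracting $e(p)=\sum_j\bigl(n-p(j)-\#\{j':p(j')>p(j)\}\bigr)$ leaves $D(p,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tab}]
Let $\Psi_r$ be the map $\Psi$ with parameters $(aq^{r-1},bq^{1-r})$. Then $T_\sigma G_\mu=\Psi_1Q^0_\sigma$. Lemma~\ref{lem:classic} expresses $\Psi_rQ^{r-1}$ in terms of $\Psi_rF^r$. Proposition~\ref{prop:transfer} and \eqref{eq:FQ} express $\Psi_rF^r$ in terms of $\Psi_{r+1}Q^r$. Alternate these two steps until $F^{L+1}=1$ is reached. The coefficients collected along the way are the factors of $\wt(\phi)$. The type $A$ statement follows from Corollary~\ref{cor:Psi}.
\end{proof}

\subsection{Integrality}

\begin{cor}\label{cor:int}
The following Laurent polynomials have coefficients in $\ZZ[q^{\pm1},t^{\pm1},a,b]$:
\begin{enumerate}
\item $\prod_{r\ge1}\prod_{j\in C_r}(1-Z_{j,r})\cdot T_\sigma G_\mu$, for all $\mu\in\NN^n$ and $\sigma\in S_n$;
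\item $h_\lambda R_\lambda$ and $h_\lambda g_\mu$ for $\mu\in S_n(\lambda)$, where $h_\lambda=\prod_{r\ge2}\prod_{j\in C_r}(1-Z_{j,r})$ is computed for the shape $\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) holds term by term in Theorem~\ref{thm:tab}. For (2), consider the pairs of label $c$ in a classic layer of level $r-1$. Let $N$ count the parts of $\lambda$ in $[r-1,c)$, and let $M$ count those equal to $c$. The values of $\mathrm{free}$ for these pairs are distinct elements of $\{N+1,\dots,N+M\}$. This is also the set of values of $\arm(j,r)+1$ for $\lambda_j=c$. So $h_\lambda$ clears the denominator of each term in Theorem~\ref{thm:main}.
\end{proof}

\section{Application: indices with negative entries}\label{sec:neg}

Let $\alpha\in\ZZ^n$ have negative entries $-\nu_p,\dots,-\nu_1$, read from left to right, and let $\eta$ be the sequence of its other entries. Put
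\[\mu=(\nu_1,\dots,\nu_p,\eta),\quad\kappa=(\eta,\nu_1-1,\dots,\nu_p-1),\quad\alpha'=(-\nu_p,\dots,-\nu_1,\eta),\quad z_j=\bar\mu_j.\]
Choose a shortest sequence of adjacent transpositions from $\alpha'$ to $\alpha$. Let $\mathbf X$ be the product of the operators $\tau_i(\bar\beta_i/\bar\beta_{i+1})$ over its steps $\beta\to s_i\beta$, with later steps on the left. Define
\begin{gather*}
\mathbf Y_j=\tau_j(z_j^*/z_p)\,\tau_{j+1}(z_j^*/z_{p-1})\cdots\tau_{p-1}(z_j^*/z_{j+1}),\\
W_\alpha=\mathbf X\ \bK(z_p^*,\dots,z_1^*)\ \mathbf Y_{p-1}\cdots\mathbf Y_1\ \bJ(z_1,\dots,z_p).
\end{gather*}

We expand $W_\alpha$ into walks in the manner of Ram and Yip \cite{RY}. Substitute
\[T_i^{-1}=t^{-1}(T_i+1-t),\qquad x_1^{-1}=T_1\cdots T_{n-1}\pi^{-1},\qquad x_n=t^{1-n}T_{n-1}\cdots T_1\pi,\]
and choose one term from each of the $2p$ binomials $K(z_j^*)$ and $x_n-z_j/q$. Each choice gives a scalar times a word of length $O(n^2)$ in the letters $T_i+c$ (with $c$ a constant), $\pi$ and $\pi^{-1}$. A \emph{walk} consists of such a choice and a path in $S_n$. The path starts at the identity and takes one step for each letter, read from left to right. The allowed steps from $\sigma$ are as follows.
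\[
\begin{array}{c|c|l}
\text{letter}&\text{step to}&\text{weight}\\ \hline
T_i+c&\sigma s_i&t^{[\sigma(i)>\sigma(i+1)]}\\
T_i+c&\sigma&c+(t-1)[\sigma(i)>\sigma(i+1)]\\
\pi&\sigma\zeta&t^{\sigma(1)-1}x_{\sigma(1)}\\
\pi^{-1}&\sigma\zeta^{-1}&t^{1-\sigma(n)}x_{\sigma(n)}^{-1}
\end{array}
\]
The weight of the walk is the scalar times the product of the weights of its steps.

\begin{thm}\label{thm:neg}
For every $\alpha\in\ZZ^n$,
\[G_\alpha\ \propto\ W_\alpha G_\kappa=\sum_{(\omega,\phi)}\wt(\omega)\wt(\phi),\]
where $\omega$ is a walk and $\phi$ is a two-way tableau of shape $\kappa$ whose basement is the endpoint of $\omega$.
\end{thm}

\begin{proof}
The table records how $T_\sigma$ is multiplied on the right by each letter; see \eqref{eq:rel} and \eqref{eq:pi}. So the equality follows from Theorem~\ref{thm:tab}, and it remains to prove that $G_\alpha\propto W_\alpha G_\kappa$.

We start from the reflection equation
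\begin{equation}\label{eq:refl}
\tau_1(y/y')\,K(y)T_1^{-1}K(y')=K(y')T_1^{-1}K(y)\,\tau_1(y/y').
\end{equation}
Write $T=T_1$, $\tau_1(y/y')=T+c$ and $K(y)=1-U/y$ with $U=qab/x_1$. The terms free of $U$ agree. So do the quadratic terms, because $UT^{-1}U$ is a multiple of $x_1^{-1}x_2^{-1}T$, which commutes with $T$. Using $T=tT^{-1}+t-1$, the linear terms on the two sides differ by
\[\Bigl(\frac{t-1+c}{y}-\frac c{y'}\Bigr)(UT^{-1}-T^{-1}U),\]
up to sign. This vanishes, since $c=(1-t)/(1-y/y')$.

Next we claim that, for $\mathbf y=(y_1,\dots,y_p)$ and $1\le i<p$,
\begin{equation}\label{eq:comm}
\tau_i(y_i/y_{i+1})\,\bK(\mathbf y)=\bK(s_i\mathbf y)\,\tau_{p-i}(y_i/y_{i+1}).
\end{equation}
For $i\ge2$ this follows by induction on $p$, since $T_i$ commutes with $K(y_1)$ and $T_iB_{1,p}=B_{1,p}T_{i-1}$. For $i=1$, write
\[\bK(\mathbf y)=K(y_1)T_1^{-1}K(y_2)\cdot B_{2,p}B_{1,p-1}\cdot\bK(y_3,\dots,y_p).\]
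Then use \eqref{eq:refl}, the identity $T_1B_{2,p}B_{1,p-1}=B_{2,p}B_{1,p-1}T_{p-1}$, and the fact that $T_{p-1}$ commutes with the last factor.

Now suppose that $G_\beta\propto\bK(\bar\beta_1,\dots,\bar\beta_p)F$ for some $\beta$ and some Laurent polynomial $F$. By \eqref{eq:iter}, this holds for $\beta=\mu$ with $F=\bJ(z_1,\dots,z_p)G_\kappa$. If $\beta_1>0$, then Lemma~\ref{lem:sym}(2) shows that it holds for $s_0\beta$ with the same $F$. If $1\le i<p$ and $\beta_i\ne\beta_{i+1}$, then Lemma~\ref{lem:sym}(1) and \eqref{eq:comm} show that it holds for $s_i\beta$, with $F$ replaced by $\tau_{p-i}(\bar\beta_i/\bar\beta_{i+1})F$.

Start from $\mu$. For $j=1,\dots,p$ in turn, negate the first entry, which is $\nu_j$, and move it to the right past $\nu_{j+1},\dots,\nu_p$. Round $j$ multiplies $F$ by $\mathbf Y_j$. We end at $\alpha'$, whose point begins with $z_p^*,\dots,z_1^*$. Finally, $G_\alpha\propto\mathbf XG_{\alpha'}$ by Lemma~\ref{lem:sym}(1).
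\end{proof}

\end{document}
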